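# Large-scale lognormality in turbulence modeled by an arbitrary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared velocity of turbulence, averaged over a length comparable to the correlation scale, is observed to be nearly lognormal. Matsumoto and Takaoka reproduced this with the Ornstein–Uhlenbeck (OU) process and analyzed its skewness and flatness. We prove that, for every zero-mean Gaussian process and at every averaging scale, the coarse-grained square is closer in relative entropy to the lognormal family than to the Gaussian family. The margin exceeds $\rho/4$, where $\rho$ is the variance divided by the squared mean, and the constant $1/4$ is optimal. We also determine the remaining distance to the lognormal family at large scales, settle their conjecture on higher moments, and construct a process that approaches lognormality faster than the OU process.

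## I. Introduction

Lognormal statistics in turbulence are usually traced to a product of many random factors, as in Kolmogorov's refined picture of the cascade [1]. The large-scale lognormality found by Mouri, Hori, and Takaoka [2] has no evident product behind it. It concerns the squared velocity and the squared velocity increment, averaged over a length $R$ of the order of the correlation scale.

Matsumoto and Takaoka [3] asked whether this behavior is shared by correlated random variables in general. They found it numerically for the OU process with correlation time $T_L$. They also calculated the skewness $S$ and flatness $F$ of the coarse-grained square. For $R\gg T_L$ these are $S\simeq3\sqrt\rho$ and $F\simeq3+15\rho$, close to the lognormal values $3\sqrt\rho$ and $3+16\rho$. The higher moments were left as a conjecture.

Mouri [4] then argued that a sum of many positive variables looks lognormal before it looks Gaussian, provided that the logarithm reduces the absolute skewness and kurtosis of a summand. His argument replaces an arithmetic mean by a geometric mean. It was checked for gamma variables and, numerically, for the OU process.

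Statistics offers related tools. Jensen and Solomon [5] found the power of a Gaussian quadratic form that removes its leading skewness. Hernandez and Johnson [6] rated transformations to normality by relative entropy. Expansions about the Gaussian are known for the entropy of independent sums [7] and for distributions on Wiener chaos [8], and Ref. [9] gives a sharp entropy bound for quadratic forms. To our knowledge, none of this work ranks the lognormal against the Gaussian for a general correlation function at finite $R$, where the phenomenon is observed.

Here we establish such a ranking. Let $D_{\rm G}$ and $D_{\rm LN}$ be the relative entropies from the coarse-grained square to the nearest Gaussian and the nearest lognormal distribution. We prove that

$$D_{\rm G}-D_{\rm LN}>\frac{\rho}{4}\tag{1}$$

for every zero-mean Gaussian process and every $R$. Neither stationarity nor decay of correlations is required. We also prove that the logarithm reduces the absolute skewness at every scale.

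Section II derives these inequalities. Section III determines the size of $D_{\rm LN}$ and the moments of all orders at large scales. Section IV contains the summary and discussion, and the Appendix supplies the technical proofs.

## II. Comparison of the two distributions at an arbitrary averaging scale

We first collect the basic properties of the coarse-grained variable. Let $Y(t)$ be a measurable zero-mean Gaussian process with $0<\int_0^R\langle Y^2\rangle\,dt<\infty$, and put

$$Q=\frac{\int_0^R Y(t)^2\,dt}{\big\langle\int_0^R Y(t)^2\,dt\big\rangle}.\tag{2}$$

If $X$ is the OU process, the choices $Y=X(t)$ and $Y=X(t+r)-X(t)$ give the two variables of Ref. [3], up to constant factors. The Karhunen–Loève expansion [10] yields

$$Q=\sum_j\lambda_j\xi_j^2,\qquad\lambda_1\ge\lambda_2\ge\dots\ge0,\qquad\sum_j\lambda_j=1,\tag{3}$$

with independent standard Gaussian variables $\xi_j$. Only this representation is used, so vector fields in any dimension and arbitrary nonnegative window functions are covered too. The cumulants of $Q$ are

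$$\kappa_n=2^{n-1}(n-1)!\sum_j\lambda_j^n.\tag{4}$$

In particular, $\rho=\kappa_2\le2$. We write $m=-\langle\ln Q\rangle$, and denote the variance and skewness of $\ln Q$ by $V$ and $S_{\ln}$.

The relative entropy of two densities is $D(p\|q)=\int p\ln(p/q)$. The nearest Gaussian matches the mean and variance of $Q$, and the nearest lognormal matches those of $\ln Q$. With $h$ the differential entropy,

$$D_{\rm G}=\tfrac12\ln(2\pi e\rho)-h(Q),\qquad D_{\rm LN}=\tfrac12\ln(2\pi eV)-m-h(Q).$$

The entropy cancels in the difference:

$$D_{\rm G}=D_{\rm LN}+\Delta,\qquad\Delta=\frac12\ln\frac{\rho}{Ve^{-2m}}.\tag{5}$$

Adding an independent variable cannot lower the entropy, so $h(Q)\ge h(\lambda_1\xi_1^2)$. Hence

$$D_{\rm G}\le{\rm const}+\ln(\sqrt\rho/\lambda_1)<\infty.\tag{6}$$

**Theorem 1.** *Every variable of the form (3) satisfies Eq. (1) and*

$$-\frac{S}{\sqrt2}\le-\sqrt{2\rho}<S_{\ln}<S.\tag{7}$$

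*The constant $1/4$ in Eq. (1) cannot be increased.*

The proof compares $Q$ with gamma variables. We do not compare their densities. We first divide an exponential variable by each, a device familiar from Laplace-transform orders [11], and then count crossings in the manner of Ref. [12].

*Step 1: a monotonicity property.* Let $\phi(s)=-\ln\langle e^{-sQ}\rangle$. This function increases from $0$ to $\infty$, with $\phi'(0)=1$ and $\phi(s)\le s$. With $\mu_j=\lambda_j/(1+2s\lambda_j)$ we have

$$\phi'=\sum\mu_j,\qquad\phi''=-2\sum\mu_j^2,\qquad\phi'''=8\sum\mu_j^3.$$

The Cauchy–Schwarz inequality gives $\phi'\phi'''\ge2\phi''^2$. Equivalently,

$$\rho_s:=-\frac{\phi''(s)}{\phi'(s)^2}\quad\text{is nonincreasing in }s\ge0.\tag{8}$$

Note that $\rho_0=\rho$. At $s=0$ the same inequality reads $S\ge2\sqrt\rho$, which is the first inequality in Eq. (7).

*Step 2: division of an exponential variable.* Let $\mathcal E$ be a unit exponential variable independent of $Q$. Since ${\rm Prob}(\mathcal E/Q>s)=e^{-\phi(s)}$, we have the equality in distribution

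$$\ln\mathcal E-\ln Q\overset{d}{=}g(\mathcal E),\qquad g(x)=\ln\phi^{-1}(x).\tag{9}$$

The function $g$ is strictly increasing.

For the gamma variable with mean $1$ and variance $\theta$, the corresponding function is $g_\theta(x)=\ln[(e^{\theta x}-1)/\theta]$. Put $a=1/\theta$ and let $\psi$ be the digamma function. The logarithm of this gamma variable has mean $-m_\theta=\psi(a)-\ln a$, variance $\psi'(a)$, and third cumulant $\psi''(a)$.

*Step 3: the shape of $d_\theta=g-g_\theta$.* Call a function on $(0,\infty)$ *one-humped* if it is first nondecreasing and then nonincreasing, where either part may be absent. We show that $d_\theta$ is one-humped for every $\theta>0$.

At $x=\phi(s)$,

$$d_\theta'(x)=\frac1{s\phi'(s)}-\frac{\theta}{1-e^{-\theta\phi(s)}}.$$

This has the sign of $N(s)=e^{\theta\phi}(1-\theta s\phi')-1$. Now $N(0)=0$ and

$$N'(s)=\theta s\,e^{\theta\phi}\phi'^2\,(\rho_s-\theta).\tag{10}$$

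By Eq. (8), $N'$ is first nonnegative and then nonpositive. The same is therefore true of $N$, which proves the claim.

Moreover, $d_\theta(0+)=0$ because $\phi'(0)=1$. If $\theta\ge\rho$, Eq. (10) gives $N\le0$ throughout. Together with $\phi(s)\le s$, this yields

$$\ln x\le g(x)\le g_\theta(x)\qquad(\theta\ge\rho).\tag{11}$$

By Eqs. (9) and (11), all moments of $\ln Q$ are finite and $m\le m_\rho$.

*Step 4: the variance of the logarithm.* Jensen's inequality gives $m>0$. Since $m_\theta$ is continuous and tends to $0$ as $\theta\to0$, there is a $\theta\in(0,\rho]$ with $m_\theta=m$. For this $\theta$, Eq. (9) gives $\langle d_\theta(\mathcal E)\rangle=0$.

A one-humped function that starts at zero and has zero mean is nonnegative up to some $x_0\in(0,\infty)$ and nonpositive beyond it. The function $u=g+g_\theta$ is increasing. Variances add on the left side of Eq. (9), so

$$V-\psi'(a)=\langle g(\mathcal E)^2-g_\theta(\mathcal E)^2\rangle=\big\langle d_\theta(\mathcal E)\,[u(\mathcal E)-u(x_0)]\big\rangle\le0.\tag{12}$$

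Thus the gamma distribution has the largest $V$ for given arithmetic and geometric means.

We now use $\psi'(a)e^{\psi(a)}<1$ and $\psi(a)<\ln a-1/(2a)$, both proved in part 1 of the Appendix. They give

$$Ve^{-2m}\le\frac{\psi'(a)e^{2\psi(a)}}{a^2}<\frac{e^{\psi(a)}}{a^2}<\theta e^{-\theta/2}\le\rho e^{-\rho/2}.\tag{13}$$

The last step holds because $\theta\le\rho\le2$. Inserting Eq. (13) into Eq. (5) proves Eq. (1).

For $n$ equal weights, $Q$ is a gamma variable with $\rho=2/n$. Then $m=\rho/2+O(\rho^2)$ and $V=\rho+\rho^2/2+O(\rho^3)$, so $\Delta=\rho/4+O(\rho^2)$. The constant is therefore optimal.

*Step 5: the skewness of the logarithm.* We use the following lemma, proved in part 2 of the Appendix.

**Lemma.** *Let $A$ and $B$ be continuous, strictly increasing functions on $(0,\infty)$ with $A-B$ one-humped. Let $Z$ be a positive random variable such that $A(Z)$ and $B(Z)$ have equal means, equal variances, and finite third moments. Then $\langle A(Z)^3\rangle<\langle B(Z)^3\rangle$, unless $A(Z)=B(Z)$ almost surely.*

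By Eq. (12) and continuity, we can choose a new $\theta\in(0,\rho]$ such that $\psi'(a)=V$, with $a=1/\theta$. Apply the lemma to $Z=\mathcal E$, taking $A$ and $B$ to be $g$ and $g_\theta$ with their means subtracted. By Eq. (9), the third cumulant of $\ln Q$ is then at least $\psi''(a)$. The inequality $\psi''^2<2\psi'^3/a$ from the Appendix gives

$$S_{\ln}\ge\frac{\psi''(a)}{\psi'(a)^{3/2}}>-\sqrt{2\theta}\ge-\sqrt{2\rho}.$$

Finally, apply the lemma to $Z=Q$ with $A(x)=(\ln x+m)/\sqrt V$ and $B(x)=(x-1)/\sqrt\rho$. Their difference is strictly concave and $Q$ has a density, so $S_{\ln}<S$. This last inequality is van Zwet's [13]. ∎

The quantity $\Delta$ is the log-likelihood advantage per independent sample of a lognormal fit over a Gaussian fit. For the stationary OU process at $R=T_L$ we have $\rho=1+e^{-2}$, so the advantage exceeds $0.28$ per sample.

The proof extends beyond Gaussian processes, since Gaussianity entered the estimates only through Eq. (8) and $\rho\le2$. Let $Q$ be any positive variable with a density, unit mean, and finite third moment that obeys Eq. (8). Then Eq. (7) holds. Maximizing $\theta e^{-\theta/2}$ over $\theta\le\rho$ in Eq. (13) gives

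$$\Delta>\frac\rho4\quad(\rho\le2),\qquad\Delta>\frac12\ln\frac{e\rho}{2}\quad(\rho>2).\tag{14}$$

Condition (8) holds for every generalized gamma convolution, that is, whenever $\phi'(s)=b+\int U(dt)/(t+s)$ with $b\ge0$ and a nonnegative measure $U$. The Cauchy–Schwarz argument is the same. This class contains the variables (3) and the lognormal distribution [14], and it is closed under products of independent variables [15]. Equations (7) and (14) therefore also cover a Gaussian field multiplied by an independent lognormal amplitude that is constant over the window, a simple model of intermittency.

Some hypothesis is needed, as two examples show.

(i) If $Q$ is uniform on $(0,2)$, then $\Delta=\frac12\ln(e^2/12)<0$. Positivity alone is not enough.

(ii) Let $Q\propto(1+\eta\xi_1)^2$ with small $\eta$. Then $\ln|1+\eta\xi_1|$ has mean $-\frac12\eta^2-\frac34\eta^4+O(\eta^6)$ and variance $\eta^2+\frac52\eta^4+\frac{32}3\eta^6+O(\eta^8)$. This gives $\Delta=-\frac73\eta^4+O(\eta^6)<0$. The zero-mean assumption cannot be dropped.

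## III. Analytical expressions of the distance to the lognormal distribution and of the moments

Theorem 1 tells which family is closer. To find how close the lognormal family is, we introduce

$$\epsilon=\frac{2\lambda_1}{\sqrt\rho},\qquad\alpha=S-3\sqrt\rho,\qquad\beta=F-3-16\rho.$$

The parameter $\epsilon$ is small when no single mode dominates the variance. The quantities $\alpha$ and $\beta$ are the departures of $S$ and $F$ from their leading lognormal values.

**Theorem 2.** *For every variable of the form (3), with absolute implied constants,*

$$\sqrt{D_{\rm LN}}=\sqrt{\frac{\alpha^2}{12}+\frac{\beta^2}{48}}+O(|\alpha|\epsilon+\epsilon^3),\tag{15}$$

$$\sqrt{D_{\rm G}}=\frac{S}{\sqrt{12}}+O(\epsilon^2).\tag{16}$$

The proof is in part 3 of the Appendix. Equation (16) has the form known from Ref. [7] and serves only for comparison. Equation (15) turns a match of two moments into a statement about the whole distribution.

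Now let $Y$ be stationary, with correlation function

$$C(t)=\int e^{i\omega t}f(\omega)\,\frac{d\omega}{2\pi},\qquad C(0)=1,$$

and bounded spectrum $f$. Define

$$a_n=\int f^n\,\frac{d\omega}{2\pi},\qquad c_n=\frac{(n-1)!\,a_n}{a_2^{\,n-1}},\qquad\eta_R=\frac1R\int\min(|t|,R)\,C(t)^2\,dt.$$

Since $C$ is square integrable, $\eta_R\to0$ as $R\to\infty$. Part 4 of the Appendix shows that

$$\rho=\frac{2a_2}{R}[1+O(\eta_R)],\qquad\kappa_n=c_n\rho^{n-1}[1+O(\eta_R)],\qquad\epsilon=O(\sqrt\rho).\tag{17}$$

Theorem 2 then gives

$$D_{\rm G}\sim\frac{c_3^2}{12}\,\rho,\qquad\frac{D_{\rm LN}}{D_{\rm G}}\to\Big(1-\frac3{c_3}\Big)^2.\tag{18}$$

Here $c_3\ge2$ by Step 1. The lognormal distribution wins by an order of magnitude in $R$ exactly when $c_3=3$. This is also the condition under which the exponent of Ref. [5], which is $1-\kappa_3/(3\rho^2)$ in our notation, tends to zero.

If $c_3=3$ and $\int|t|C^2dt<\infty$, then $\eta_R=O(\rho)$ and $\alpha=O(\rho^{3/2})$. Equation (15) becomes

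$$\sqrt{D_{\rm LN}}=\frac{|c_4-16|}{\sqrt{48}}\,\rho+O(\rho^{3/2}).\tag{19}$$

For the OU process, $f=2T_L/(1+\omega^2T_L^2)$. Integration gives $a_n=T_L^{n-1}(2n-3)!!/(n-1)!$, so $c_n=(2n-3)!!$. Thus $c_3=3$ and $c_4=15$, and

$$D_{\rm LN}\sim\frac1{12}\Big(\frac{T_L}{R}\Big)^2,\qquad D_{\rm G}\sim\frac32\,\frac{T_L}{R}.\tag{20}$$

For the OU increments, $f\propto\sin^2(\omega r/2)/(1+\omega^2T_L^2)$. As $r/T_L\to0$, $c_3$ tends to the value $99/40$ of Ref. [3], and the ratio in Eq. (18) tends to $49/1089$. The lognormal fit is then about 22 times closer than the Gaussian fit, but its error has the same order in $R$. As $r/T_L\to\infty$, the powers $\sin^2,\sin^4,\sin^6$ can be replaced by their averages $1/2,3/8,5/16$, which gives $c_3\to10/3$. By continuity, some intermediate separation has $c_3=3$, and there $D_{\rm LN}=O(R^{-2})$.

For the von Kármán spectrum $f\propto(1+\omega^2)^{-5/6}$, which has the Kolmogorov slope,

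$$c_3=\frac{2J(5/6)J(5/2)}{J(5/3)^2}\approx3.38,\qquad J(\nu)=\frac{\Gamma(\nu-1/2)}{\Gamma(\nu)}.$$

The ratio in Eq. (18) is about $0.013$.

We turn to the standardized moments $H^{(q)}=\langle(Q-1)^q\rangle/\rho^{q/2}$. Such a moment is a sum, over partitions of $q$ objects into blocks of size at least two, of products of standardized cumulants. By Eq. (17), a partition with $b$ blocks contributes at order $\rho^{q/2-b}$.

For odd $q$, the leading partitions consist of one triple and pairs, and there are $(q-1)\,q!!/6$ of them. For even $q$, the $(q-1)!!$ pairings come first. Next come $(q-1)!!\,q(q-2)/24$ partitions with one quadruple and $(q-1)!!\,q(q-2)(q-4)/72$ partitions with two triples. Therefore

$$H^{(q)}\sim\frac{(q-1)\,q!!}{6}\,c_3\sqrt\rho\qquad(q\ge3\text{ odd}),\tag{21}$$

$$H^{(q)}-(q-1)!!\sim(q-1)!!\,\frac{q(q-2)}{72}\big[3c_4+(q-4)c_3^2\big]\rho\qquad(q\ge4\text{ even}).\tag{22}$$

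The lognormal moments $(1+\rho)^{n(n-1)/2}$ count graphs on $n$ labeled vertices with weight $\rho$ per edge. Their cumulants count the connected graphs [16], and the leading term counts trees. Equations (21) and (22) thus hold for the lognormal distribution with $c_n=n^{n-2}$.

This proves the powers of $\rho$ conjectured in Ref. [3] and supplies the missing coefficients. For the coarse-grained square of the OU process, the coefficient *equals* the lognormal one for every odd $q$. For even $q$, it is smaller by the factor $(3q+3)/(3q+4)$.

The remaining mismatch can be removed at all orders by a different spectrum. For $0<v<\pi$, let

$$G(v)=\frac{\sin v}{v}\,e^{v\cot v},\qquad w(v)=v^2+(1-v\cot v)^2,$$

and define $f$ parametrically by

$$f(\omega)=G(v)\quad\text{at}\quad|\omega|=\int_0^v w(v')\,dv'.\tag{23}$$

Part 5 of the Appendix shows that this bounded spectrum has $c_n=n^{n-2}$ for every $n$, and that $\int|t|C^2dt<\infty$. Every cumulant of $Q$ is then lognormal to leading order, and Eq. (19) gives $D_{\rm LN}=O(R^{-3})$.

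## IV. Summary and discussion

Reference [3] asked whether large-scale lognormality is a general property of correlated variables. For zero-mean Gaussian processes, the advantage of the lognormal over the Gaussian distribution is universal. It holds at every averaging scale, with the optimal margin $\rho/4$, and the logarithm always reduces the absolute skewness. The mechanism is the monotonicity (8), which also holds for some intermittent fields. The examples of Sec. II show that the advantage does not extend to all positive variables.

The quality of the lognormal fit depends on the spectrum. For bounded spectra, $D_{\rm LN}$ is of order $R^{-1}$ unless $c_3=3$. It is of order $R^{-2}$ for the OU process and at most of order $R^{-3}$ for the spectrum (23).

Theorem 1 is a comparison and does not by itself make $D_{\rm LN}$ small. That information comes from Theorem 2, whose absolute constant we have not evaluated. We have not proved an analogue of Eq. (7) for the flatness at finite $R$. Whether real turbulence obeys Eq. (8) is also open, but it can be tested on data: $\rho_s$ is the variance over the squared mean of $Q$ after reweighting the samples by $e^{-sQ}$.

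## Appendix

### 1. Polygamma inequalities

These inequalities are known (see, e.g., Ref. [17]), and we include short proofs. The trapezoidal rule for the convex function $x^{-2}$ gives

$$\psi'(a)=\sum_{k\ge0}(a+k)^{-2}>\frac1a+\frac1{2a^2}.$$

Hence $\ln a-1/(2a)-\psi(a)$ decreases to its limit $0$, so it is positive.

The function $T=\psi'^2+\psi''$ tends to $0$ at infinity and satisfies

$$T(a)-T(a+1)=\frac2{a^2}\Big[\psi'(a)-\frac1a-\frac1{2a^2}\Big]>0.$$

Thus $T>0$. Since $(\psi'e^\psi)'=Te^\psi$, the function $\psi'e^\psi$ increases to its limit $1$.

Finally, $T>0$ means $|\psi''|<\psi'^2$, while $|\psi''|=2\sum_k(a+k)^{-3}<2\psi'/a$. Multiplying these gives $\psi''^2<2\psi'^3/a$.

### 2. Proof of the lemma

Suppose that $A(Z)\ne B(Z)$ with positive probability. The means are equal, so $A(Z)-B(Z)$ takes both signs with positive probability. The set $\{A>B\}$ is an interval $(x_1,x_2)$.

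If this interval reached $0$ or $\infty$, let $x_*$ be its other endpoint. The function $(A-B)[A+B-2A(x_*)]$ would have one sign and would be nonzero wherever $A\ne B$. This is impossible, because its mean vanishes by the equality of the first two moments.

Hence $0<x_1<x_2<\infty$, and we put $y_i=A(x_i)=B(x_i)$. Define

$$P(y)=\int_0^y(t-y_1)(t-y_2)\,dt.$$

For $x\in(x_1,x_2)$, both $A(x)$ and $B(x)$ lie in $(y_1,y_2)$, where $P$ decreases. There $P(A)<P(B)$. For all other $x$ we have $A\le B$, and both values lie in one of the two intervals where $P$ increases. There $P(A)\le P(B)$.

It follows that $\langle P(A(Z))\rangle<\langle P(B(Z))\rangle$. The linear and quadratic terms cancel, which leaves the assertion. ∎

### 3. Proof of Theorem 2

Write $\sigma=\sqrt\rho$, $K=F-3$, and $z=(Q-1)/\sigma$. Let $p$ be the density of $z$ and $\varphi$ the standard Gaussian density. By Eq. (4), $\sigma\le\epsilon\le\sqrt2$, and the cumulants of $z$ obey

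$$0\le\gamma_n\le(n-1)!\,\epsilon^{n-2}\qquad(n\ge2).\tag{A1}$$

Each moment of $z$ is therefore bounded by an absolute constant. If $\epsilon$ exceeds a fixed positive number, the theorem follows from Eq. (6) and $D_{\rm LN}<D_{\rm G}$. We may thus take $\epsilon$ small. Let $I$ be the interval $|z|\le\epsilon^{-1/4}$.

*The density at the mean.* Put $e_j=2\lambda_j/\sigma$, so that $e_j\le\epsilon$ and $\sum e_j^2=2$. Concavity of the logarithm bounds the characteristic function $\chi$ of $z$. For $\epsilon\le1/4$,

$$|\chi(k)|=\prod_j(1+e_j^2k^2)^{-1/4}\le(1+\epsilon^2k^2)^{-1/(2\epsilon^2)}\le(1+k^2/16)^{-8}.$$

Hence $p$ is uniformly bounded, and the range $|k|>\epsilon^{-1/4}$ contributes $O(\epsilon^3)$ to the Fourier inversion integral. In the remaining range, Eq. (A1) gives

$$\chi(k)=e^{-k^2/2}\Big[1-\frac{iSk^3}6+\frac{Kk^4}{24}-\frac{S^2k^6}{72}+O\big(\epsilon^3(1+|k|^9)\big)\Big].$$

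Integration yields

$$\sqrt{2\pi}\,p(0)=1+\frac K8-\frac{5S^2}{24}+O(\epsilon^3).\tag{A2}$$

*The density on $I$.* We use exponential tilting [18]. Let $\Psi(t)=\ln\langle e^{tz}\rangle$, and for $z\in I$ solve $\Psi'(t)=z$. By Eq. (A1), the power series of $\epsilon\Psi'(\tau/\epsilon)$ has coefficients bounded by $1$. It is therefore invertible in a fixed disk, and

$$t(z)=z-\frac S2z^2+\frac{3S^2-K}{6}z^3+O(\epsilon^3z^4).$$

This expansion can be differentiated term by term.

Tilting by $e^{tz}$ produces another quadratic form, with weights $\lambda_j/(1-te_j)$. Its parameter $\epsilon$ is at most twice the original one. Its skewness is $S+O(\epsilon^2|z|)$ and its excess flatness is $K+O(\epsilon^3|z|)$. Applying Eq. (A2) to it gives

$$p(z)=\sqrt{\frac{t'(z)}{2\pi}}\;e^{-\int_0^z t(z')\,dz'}\Big[1+\frac K8-\frac{5S^2}{24}+O\big(\epsilon^3(1+|z|)\big)\Big].$$

Let ${\rm He}_3=z^3-3z$ and ${\rm He}_4=z^4-6z^2+3$. Taking logarithms, we obtain on $I$

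$$\ln\frac p\varphi=\frac S6{\rm He}_3+\frac K{24}{\rm He}_4-\frac{S^2}{24}(3z^4-12z^2+5)+O\big(\epsilon^3(1+|z|^5)\big).\tag{A3}$$

*The lognormal density.* Let $q$ be the density of $z$ when $Q$ is lognormal with mean $1$ and variance $\sigma^2$. With $y=\sigma^{-1}\ln(1+\sigma z)$ and $\nu=\ln(1+\sigma^2)$,

$$\ln(\sqrt{2\pi}\,q)=\frac12\ln\frac{\sigma^2}\nu-\frac32\sigma y-\frac{\sigma^2y^2}{2\nu}-\frac\nu8.\tag{A4}$$

For $Q\ge1/2$ we have $|y|\le2|z|$ and

$$y=z-\frac\sigma2z^2+\frac{\sigma^2}3z^3+O(\sigma^3z^4),\qquad y^2=z^2-\sigma z^3+\frac{11}{12}\sigma^2z^4+O(\sigma^3|z|^5).\tag{A5}$$

On $I$, substitution gives

$$\ln\frac q\varphi=\frac\sigma2{\rm He}_3+\frac{\sigma^2}{24}(3+12z^2-11z^4)+O\big(\sigma^3(1+|z|^5)\big).$$

This is Eq. (A3) with $S=3\sigma$ and $K=16\sigma^2$. Put $\delta=|\alpha|\epsilon+\epsilon^3$. Since $S^2-9\sigma^2=O(|\alpha|\epsilon)$, subtraction gives

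$$\ell:=\ln\frac pq=\frac\alpha6{\rm He}_3+\frac\beta{24}{\rm He}_4+O\big(\delta(1+|z|^5)\big)\quad\text{on }I.\tag{A6}$$

*The tails.* The following estimates hold under both $p$ and $q$. The moments of $z$ are uniformly bounded. So are those of $\ln Q$; under $p$ this follows from Eqs. (9) and (11) with $\theta=2$.

The event $Q<1/2$ has probability $O(\sigma^n)$ for every $n$. By the Cauchy–Schwarz inequality, its contribution to any moment of $y$ and $z$ is also $O(\sigma^n)$ for every $n$. The moments of $y$ are thus uniformly bounded.

Now write

$$D(p\|q)=\int(p\ell-p+q)\,dz.$$

The integrand is nonnegative. By Eq. (A4) and the boundedness of $p$, it is at most ${\rm const}\cdot(1+y^2)p+q$. The complement of $I$ has probability $O(\epsilon^n)$ for every $n$, so it contributes $O(\epsilon^6)$.

*The central part.* On $I$, both $\ell$ and $\ln(q/\varphi)$ are $O(\epsilon(1+|z|^3))$, which is uniformly small. The integrand there equals

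$$\tfrac12\ell^2\varphi\,\big[1+O\big(\epsilon(1+|z|^3)\big)\big].$$

Let $M^2=\alpha^2/12+\beta^2/48$, and note that $\epsilon M=O(\delta)$. The polynomials ${\rm He}_3$ and ${\rm He}_4$ are orthogonal under $\varphi$, with squared norms $6$ and $24$. Equation (A6) therefore gives

$$D(p\|q)=M^2+O(M\delta+\delta^2).\tag{A7}$$

*The nearest lognormal.* Let $q_*$ be the minimizer. The function $\ln(q_*/q)$ is quadratic in $y$, and $q_*$ reproduces the first two moments of $y$ under $p$. Hence

$$D(p\|q)=D_{\rm LN}+D(q_*\|q).$$

Under $p$ and $q$, the first two moments of $z$ agree. The third moments differ by $\alpha+O(\epsilon^3)$ and the fourth by $O(\epsilon^2)$. By Eq. (A5) and the tail estimate, the means and variances of $y$ differ by $O(\delta)$.

Under $q$ and $q_*$, the variable $y$ is Gaussian with variance near $1$. Thus $D(q_*\|q)=O(\delta^2)$, and Eq. (A7) holds for $D_{\rm LN}$ as well. Taking square roots proves Eq. (15).

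For Eq. (16), repeat the tail and central estimates with $\varphi$ in place of $q$. By Eq. (A3), one then has $\ell=S\,{\rm He}_3/6+O(\epsilon^2(1+|z|^5))$ on $I$. No further minimization is needed. ∎

### 4. Derivation of Eq. (17)

This is the classical Szegő limit [19] with an error term. Let $\mathcal C$ be convolution with $C$ on $L^2(\mathbb R)$, let $\Pi$ be the projection onto $L^2[0,R]$, and let $\Pi^\perp=1-\Pi$. The numbers $R\lambda_j$ are the eigenvalues of $\Pi\mathcal C\Pi$. Hence $\lambda_1\le\|f\|_\infty/R$.

We have ${\rm tr}\,\Pi\mathcal C^n\Pi=Ra_n$. Insert $\Pi+\Pi^\perp$ between successive factors of $\mathcal C$. Every resulting term other than $(\Pi\mathcal C\Pi)^n$ contains one factor $\Pi\mathcal C\Pi^\perp$ and another factor $\Pi^\perp\mathcal C\Pi$. Each of these has squared Hilbert–Schmidt norm $R\eta_R$. Therefore

$$\Big|R^n\sum_j\lambda_j^n-Ra_n\Big|\le2^{n-1}\|f\|_\infty^{n-2}R\eta_R\qquad(n\ge2).$$

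Together with Eq. (4) and the bound on $\lambda_1$, this proves Eq. (17).

### 5. The spectrum (23)

We use a contour known from the theory of the Lambert function [20]. In Cauchy's formula

$$\frac{n^n}{n!}=\frac1{2\pi i}\oint\Big(\frac{e^\zeta}\zeta\Big)^n\frac{d\zeta}\zeta,$$

deform the contour to $\zeta=v\cot v+iv$ with $-\pi<v<\pi$. On this curve $e^\zeta/\zeta=G(v)$ and $d\zeta/\zeta=d\ln(v/\sin v)+i\,dv$. The first differential drops out by symmetry, leaving

$$\frac{n^n}{n!}=\frac1\pi\int_0^\pi G^n\,dv.$$

Differentiation shows that $w=-vG'/G$, so $G$ decreases from $e$ to $0$. An integration by parts gives

$$a_n=\frac1\pi\int_0^\pi G^nw\,dv=\frac1{\pi n}\int_0^\pi G^n\,dv=\frac{n^{n-1}}{n!}.$$

Thus $a_1=a_2=1$ and $c_n=n^{n-2}$.

Finally, $f$ is absolutely continuous with $|f'|=G/v$, and

$$\int f'^2\,d\omega=2\int_0^\pi\frac{G^2w}{v^2}\,dv<\infty.$$

By Parseval's identity, $tC(t)$ is square integrable. Hence $\int|t|C^2dt<\infty$.
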